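\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\vac{{\boldsymbol{1}}}
\def\ii{\mathrm{i}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\io{\iota}
\def\ph{\varphi}
\def\si{\sigma}
\def\ze{\zeta}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\LF{LFie}

\begin{document}

\title[Borcherds identity for twisted logarithmic modules]{An elementary proof of the Borcherds identity for twisted logarithmic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


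\begin{abstract}
We give a short, self-contained proof of Bakalov's Borcherds identity for twisted logarithmic modules of a vertex algebra. One homogeneous component of the locality relation yields a Laurent polynomial in a single variable. Up to sign, the three terms of the identity are the same finite sum of its coefficients, taken over the non-negative, the negative, and all integers. The proof needs neither the Jordan--Chevalley theory of automorphisms of vertex algebras nor the calculus of formal delta functions.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Most computations with \emph{vertex algebras} \cite{Bo} and their \emph{twisted modules} \cite{FLM,D} rest on the \emph{Borcherds identity}, or Jacobi identity. When the twisting automorphism $\ph$ is not semisimple, the fields contain logarithms. Modules of this kind were first defined by Y.-Z.~Huang \cite{H}. B.~Bakalov \cite{B} gave a more general definition in terms of locality and the $n$-th product formula of \cite{BM}. His main result, \cite[Theorem 5.2]{B}, is a Borcherds identity for these modules.

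The proof in \cite{B} has three stages. First, $\ph$ is factored as $\si e^{-2\pi\ii\N}$, and $\si$ is shown to be an automorphism and $\N$ a derivation \cite[Lemma 4.6]{B}. Second, this factorization is matched with the Jordan--Chevalley decomposition of the monodromy operator on fields \cite[Lemmas 4.8, 4.9]{B}; a detailed treatment of this step is in \cite[Section 2]{HY}. Third, both states are multiplied by $z^{\N}$, residues in two variables are computed with the formal delta function, and the derivation property moves $z^\N$ outside the $n$-th products.

Later approaches pass through additional theory. Huang and J.~Yang \cite{HY} deduce the identity, for graded modules, from the analytic duality axiom of \cite{H}. Bakalov and J.~Villarreal \cite{BV} recover it for unipotent $\ph$ from the theory of logarithmic vertex algebras. T.~Iwane \cite{I} relates twisted logarithmic modules to modules twisted by a connection, whose Jacobi identity follows from locality and weak associativity by delta functions in three variables. Starting from the axioms of \cite{B}, the simplest proof that we know of is the original one.

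In this paper, we dispense with the first stage, and we reduce the second to the fact that a periodic polynomial is constant. In place of the third, we observe that any one instance of the Borcherds identity involves only one homogeneous component of the locality relation. That component is a Laurent polynomial $\sum_l f_l t^l$ in one variable. Writing the identity as $S_1-S_2=S_3$, we show that for a suitable integer $r\ge0$,
\begin{equation*}
S_1=\sum_{l\ge0}\binom lr f_l\,,\qquad
-S_2=\sum_{l<0}\binom lr f_l\,,\qquad
S_3=\sum_{l\in\ZZ}\binom lr f_l\,.
\end{equation*}
The first two formulas come from the binomial series, and the third from Vandermonde's convolution. The operator $\N$ is applied only to the first of the two states, so we never need to know how it acts on their products. For the same reason, the second state is arbitrary and $\ph$ need not be locally finite, an extension stated in \cite[Remark 5.4]{B}.

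Several of the ingredients have predecessors. The view of the Jacobi identity as a residue theorem goes back to \cite{FLM,FHL}, and R.~McRae \cite{Mc} applies it to twisted modules through matrix coefficients regarded as functions of one variable. The closest to our treatment is that of M.~Tuite \cite{T}, who proves the untwisted identity, with $n$-th products defined by residues, using the ratio of the two variables and Newton's difference formula. The series \eqref{bin} below appear there as the two halves of a derivative of the delta function. Vandermonde's convolution performs here, on monomials, the cancellation that the Leibniz rule performs in \cite{B}. Our contribution is the proof; the identities themselves are Bakalov's.

The paper is arranged as follows. Section~\ref{s2} collects the definitions. Section~\ref{s3} contains the whole proof of the Borcherds identity. In Section~\ref{s4}, we obtain from the same computation its generating-function form, the commutator formula, and the converse statements of \cite{B}.

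We work over $\CC$, and abbreviate $z_{12}=z_1-z_2$ and $x^{(h)}=x^h/h!$. Statements from \cite{B} are numbered as in its arXiv version of April 2015.

\section{Preliminaries on twisted modules}\label{s2}

In this section, we recall the definitions from \cite{B} and record the binomial identities that will be used.

\subsection{Logarithmic fields}

Let $\ze,\ze_1,\ze_2$ be formal variables that stand for the logarithms of $z,z_1,z_2$, and put $D_z=\partial_z+z^{-1}\partial_\ze$. A \emph{logarithmic field} on a vector space $W$ is a series
\begin{equation*}
A(z)=\sum_{p\in\CC}A_p(\ze)\,z^{-p-1}\,,\qquad A_p(\ze)\in\Hom(W,W[\ze])\,,
\end{equation*}
whose exponents lie in finitely many cosets of $\ZZ$, and such that for every $p\in\CC$ and $v\in W$ we have $A_{p+i}(\ze)v=0$ for all large integers $i$. These series form a vector space $\LF(W)$. We write $A_p=A_p(0)\in\End(W)$.

Two logarithmic fields $A,B$ are \emph{local} if
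\begin{equation}\label{loc}
z_{12}^N\,A(z_1)B(z_2)=z_{12}^N\,B(z_2)A(z_1)
\end{equation}
for some integer $N\ge0$, and hence for all larger ones. Their \emph{$n$-th product} is the logarithmic field given by $A_{(n)}B=0$ for $n\ge N$, and by
\begin{equation}\label{prod}
(A_{(n)}B)(z)v=D_{z_1}^{(N-1-n)}\bigl(z_{12}^N\,A(z_1)B(z_2)v\bigr)\Big|_{\substack{z_1=z_2=z\\ \ze_1=\ze_2=\ze}}
\end{equation}
for $n<N$. The substitution makes sense because, by \eqref{loc}, the exponents of both variables are bounded below in each coset of $\ZZ$. Any $N$ satisfying \eqref{loc} gives the same result, since $[D_{z_1}^{(h+1)},z_{12}]=D_{z_1}^{(h)}$.

\subsection{$\ph$-twisted modules}

Let $V$ be a vertex algebra with vacuum vector $\vac$ and products $a_{(n)}b$, and let $\ph$ be any automorphism of $V$. Given a linear map $Y\colon V\to\LF(W)$, we write
\begin{equation*}
Y(a,z)=\sum_{p\in\CC}a_p(\ze)\,z^{-p-1}\,,\qquad a_p=a_p(0)\,,
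\end{equation*}
and call the operators $a_p$ the \emph{modes} of $a$. The map $Y$ is \emph{$\ph$-equivariant} if $Y(\ph a,z)$ is the image of $Y(a,z)$ under the monodromy $z^p\mapsto e^{2\pi\ii p}z^p$, $\ze\mapsto\ze+2\pi\ii$. In terms of coefficients, this reads
\begin{equation}\label{equi}
a_p(\ze+2\pi\ii)=e^{2\pi\ii p}\,(\ph a)_p(\ze)\,,\qquad a\in V\,,\;\;p\in\CC\,.
\end{equation}

\begin{definition}[{\cite[Definition 4.1]{B}}]\label{dmod}
A $\ph$-equivariant linear map $Y\colon V\to\LF(W)$ makes $W$ a \emph{$\ph$-twisted $V$-module} if $Y(\vac)$ is the identity operator, any two fields in $Y(V)$ are local, and
\begin{equation}\label{npi}
Y(a_{(n)}b)=Y(a)_{(n)}Y(b)\,,\qquad a,b\in V\,,\;\;n\in\ZZ\,.
\end{equation}
\end{definition}

For $\al\in\CC/\ZZ$, let $V_\al$ be the space of vectors killed by some power of $\ph-e^{-2\pi\ii\al}$. The series for the logarithm of $e^{2\pi\ii\al}\ph$ terminates on each such vector. It defines a locally nilpotent operator $\N$ on $V_\al$ with
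\begin{equation}\label{log}
\ph|_{V_\al}=e^{-2\pi\ii\al}\,e^{-2\pi\ii\N}\,.
\end{equation}
The automorphism $\ph$ is \emph{locally finite} when $V=\bigoplus_\al V_\al$, and then $V_\al$ and $\N$ have the same meaning as in \cite[Section 5]{B}. We set $z^{p\pm\N}=z^pe^{\pm\ze\N}$, so that
\begin{equation}\label{der}
D_z^{(h)}z^{p\pm\N}=\binom{p\pm\N}{h}z^{p-h\pm\N}\,,\qquad p\in\CC\,,\;\;h\ge0\,.
\end{equation}
Linear maps are applied to expressions such as $z^{p\pm\N}a$ coefficientwise.

\subsection{Binomial identities}

For an integer $r\ge0$, we have $(1-x)^{-r-1}=\sum_{i\ge0}\binom{r+i}{r}x^i$. Take $x=t^{-1}$ or $x=t$. Since $\binom lr=0$ for $0\le l<r$, and $\binom{-i-1}{r}=(-1)^r\binom{r+i}{r}$, we get
\begin{equation}\label{bin}
(t-1)^{-r-1}=
\begin{cases}
\phantom{-}\sum_{l\ge0}\binom lr t^{-l-1}&\text{in }\;\CC(\!(t^{-1})\!)\,,\\[4pt]
-\sum_{l<0}\binom lr t^{-l-1}&\text{in }\;\CC(\!(t)\!)\,.
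\end{cases}
\end{equation}
\emph{Vandermonde's convolution}
\begin{equation}\label{van}
\sum_{j=0}^r\binom{x}{r-j}\binom{y}{j}=\binom{x+y}{r}
\end{equation}
is an identity of polynomials, so it holds for commuting operators $x,y$.

\section{Proof of the Borcherds identity}\label{s3}

In this section, we first determine how the fields depend on $\ze$, and then evaluate the three terms of the Borcherds identity.

\subsection{Modes and logarithms}

The formula in the next lemma is \cite[(5.2)]{B}. We derive it directly from \eqref{equi}.

\begin{lemma}\label{lmode}
Let\/ $Y$ be\/ $\ph$-equivariant and\/ $a\in V_\al$. Then\/ $a_p(\ze)=(e^{-\ze\N}a)_p$ for all\/ $p\in\CC$, and both sides vanish unless\/ $p\in\al$.
\end{lemma}
\begin{proof}
For $v\in W$, consider the polynomial $g(\ze)=(e^{\ze\N}a)_p(\ze)v\in W[\ze]$. By \eqref{equi} and \eqref{log},
\begin{equation*}
g(\ze+2\pi\ii)=e^{2\pi\ii p}\bigl(\ph\,e^{(\ze+2\pi\ii)\N}a\bigr)_p(\ze)v=e^{2\pi\ii(p-\al)}g(\ze)\,.
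\end{equation*}
If $p\notin\al$, comparing leading coefficients gives $g=0$. If $p\in\al$, then $g$ is periodic, hence constant. In both cases $(e^{\tau\N}a)_p(\tau)=a_p$ for every $\tau\in\CC$, and it remains to replace $a$ by $e^{-\tau\N}a$.
\end{proof}

In \cite[Definition 5.1]{B}, the modes of $a\in V_\al$ are defined for $p\in\al$ by $a_{(p+\N)}=\Res_zY(z^{p+\N}a,z)$. This is $(e^{\ze\N}a)_p(\ze)$, so the lemma shows that $a_{(p+\N)}=a_p$ whenever the former is defined.

\subsection{Borcherds identity}

The following is \cite[Theorem 5.2]{B}, without the assumptions that $\ph$ is locally finite and that $b\in V_\be$, $k\in\be$ for some $\be$.

\begin{theorem}\label{tbor}
Let\/ $\ph$ be an automorphism of a vertex algebra\/ $V$, and let\/ $W$ be a\/ $\ph$-twisted\/ $V$-module. For all\/ $a\in V_\al$, $b\in V$, $v\in W$ and\/ $m\in\al$, $k\in\CC$, $n\in\ZZ$,
\begin{equation}\label{bor}
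\begin{split}
\sum_{i=0}^\infty(-1)^i\binom ni a_{m+n-i}\,b_{k+i}\,v
&-\sum_{i=0}^\infty(-1)^{n+i}\binom ni b_{k+n-i}\,a_{m+i}\,v\\
&=\sum_{j=0}^\infty\Bigl(\Bigl(\binom{m+\N}{j}a\Bigr)_{(n+j)}b\Bigr)_{m+k-j}v\,.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Write \eqref{bor} as $S_1-S_2=S_3$. The space $U=\CC[\N]a\subset V_\al$ is finite dimensional, so we can choose one $N>n$ for which \eqref{loc} holds for all pairs $Y(u),Y(b)$ with $u\in U$. Put
\begin{equation*}
r=N-1-n\ge0\,,\qquad d=r-m-k-1\,.
\end{equation*}
For $u\in U$, let $F(u)$ be the part of total degree $d$ in $z_1,z_2$ of
\begin{equation}\label{locu}
z_{12}^N\,Y(u,z_1)Y(b,z_2)v\big|_{\ze_2=0}=z_{12}^N\,Y(b,z_2)Y(u,z_1)v\big|_{\ze_2=0}\,.
\end{equation}
By Lemma~\ref{lmode}, it has the form
\begin{equation}\label{comp}
F(u)=\sum_{l\in\ZZ}f_l\bigl(z_1^{\,l-m-\N}u\bigr)\,z_2^{\,d+m-l}\,,
\end{equation}
where the linear map $f_l\colon U\to W$ sends $u$ to the coefficient of $z_1^{l-m}z_2^{d+m-l}$ in \eqref{locu} at $\ze_1=0$.

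We first compute $S_1$ and $S_2$. In $z_1^mF(u)$, set $\ze_1=0$, $z_1=t$ and $z_2=1$. The two sides of \eqref{locu} give
\begin{align}
\sum_{l\in\ZZ}f_l(u)\,t^l
&=(t-1)^N\sum_{i\in\ZZ}(u_{m+n-i}\,b_{k+i}\,v)\,t^{i-n-1}\in W(\!(t^{-1})\!)\,,\label{atinf}\\
\sum_{l\in\ZZ}f_l(u)\,t^l
&=(t-1)^N\sum_{i\in\ZZ}(b_{k+n-i}\,u_{m+i}\,v)\,t^{-i-1}\in W(\!(t)\!)\,,\label{atzero}
\end{align}
where we used that $b_{k+i}v=u_{m+i}v=0$ for large $i$. Hence only finitely many $f_l(u)$ are nonzero. Take $u=a$, and multiply each equation by the corresponding series \eqref{bin}. The factor $(t-1)^N$ becomes $(t-1)^n$, which equals $\sum_{i\ge0}(-1)^i\binom ni t^{n-i}$ in \eqref{atinf} and $\sum_{i\ge0}(-1)^{n+i}\binom ni t^i$ in \eqref{atzero}. Comparing the coefficients of $t^{-1}$, we find
\begin{equation}\label{left}
S_1=\sum_{l\ge0}\binom lr f_l(a)\,,\qquad S_2=-\sum_{l<0}\binom lr f_l(a)\,.
\end{equation}

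Next, let $0\le j\le r$. The $(n+j)$-th product \eqref{prod} is formed with $D_{z_1}^{(r-j)}$. This operator lowers the total degree by $r-j$, taking $d$ to $-(m+k-j)-1$. Thus \eqref{comp} and \eqref{der} give
\begin{equation*}
\bigl(Y(u)_{(n+j)}Y(b)\bigr)_{m+k-j}\,v=\sum_{l\in\ZZ}f_l\Bigl(\binom{l-m-\N}{r-j}u\Bigr)\,.
\end{equation*}
For $j>r$, the product on the left is zero. Put $u=\binom{m+\N}{j}a$ and sum over $j$. By \eqref{van} with $x=l-m-\N$ and $y=m+\N$, we obtain
\begin{equation}\label{right}
\sum_{j=0}^\infty\Bigl(Y\Bigl(\binom{m+\N}{j}a\Bigr)_{(n+j)}Y(b)\Bigr)_{m+k-j}v=\sum_{l\in\ZZ}\binom lr f_l(a)\,.
\end{equation}
The right-hand side is $S_1-S_2$ by \eqref{left}, and the left-hand side is $S_3$ by \eqref{npi}.
\end{proof}

\begin{remark}
The vectors $-S_1$, $S_2$, $S_3$ are the residues at $\infty$, $0$, $1$ of the $W$-valued rational form $(t-1)^{-r-1}\sum_lf_l(a)t^l\,dt$. In \cite{FLM,FHL}, rational functions arise by pairing with the graded dual of the module. Passing to a homogeneous component has the same effect and requires no grading.
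\end{remark}

\section{Consequences and converse statements}\label{s4}

In this section, we recover the results that accompany the Borcherds identity in \cite{B}. We assume only that $Y\colon V\to\LF(W)$ is linear and $\ph$-equivariant. We fix $b\in V$ and a finite-dimensional $\N$-invariant subspace $U\subset V_\al$. Then $U_{(j)}b=0$ for large $j$, so all sums over $j$ below are finite.

\subsection{Generating functions and commutator formulas}

With the notation $\de_{\al+\N}(z_1,z_2)=\sum_{m\in\al}z_1^{-m-1-\N}z_2^{m+\N}$, the form of the Borcherds identity given in \cite[Proposition 5.3]{B} is
\begin{equation}\label{gen}
\begin{split}
\io_{z_1,z_2}z_{12}^n\,&Y(a,z_1)Y(b,z_2)-\io_{z_2,z_1}z_{12}^n\,Y(b,z_2)Y(a,z_1)\\
&=\sum_{j=0}^\infty Y\Bigl(\bigl(D_{z_2}^{(j)}\de_{\al+\N}(z_1,z_2)\,a\bigr)_{(n+j)}b,z_2\Bigr)\,.
\end{split}
\end{equation}
Here $\io_{z_1,z_2}$ and $\io_{z_2,z_1}$ denote the expansions in non-negative powers of $z_2$ and of $z_1$, respectively.

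For $\tau\in\CC$, let $Y^\tau$ be obtained from $Y$ by the substitution $\ze\mapsto\ze+\tau$. Its modes are the operators $a_p(\tau)$. The substitution commutes with $D_z$ and with the monodromy, and it preserves locality and $n$-th products. Hence $Y^\tau$ is $\ph$-equivariant, and it defines a $\ph$-twisted module whenever $Y$ does.

\begin{proposition}\label{pgen}
For a fixed\/ $n\in\ZZ$, equation \eqref{gen} holds for all\/ $a\in U$ if and only if every\/ $Y^\tau$ satisfies \eqref{bor} for all\/ $a\in U$, $v\in W$, $m\in\al$, $k\in\CC$. In particular, \eqref{gen} holds in every\/ $\ph$-twisted module for all\/ $a\in V_\al$, $b\in V$ and\/ $n\in\ZZ$.
\end{proposition}
\begin{proof}
Apply \eqref{gen} to $v\in W$. By Lemma~\ref{lmode}, only the monomials $z_1^{-m-1}z_2^{-k-1}$ with $m\in\al$ occur. Their coefficients are polynomials in $\ze_1,\ze_2$, so we can compare them by assigning arbitrary values $\ze_1=\rho$, $\ze_2=\tau$ in $\CC$. Put $a'=e^{(\tau-\rho)\N}a$. Then $a_p(\rho)=a'_p(\tau)$ by Lemma~\ref{lmode}, while by \eqref{der} the series $D_{z_2}^{(j)}\de_{\al+\N}(z_1,z_2)a$ becomes
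\begin{equation*}
\sum_{m\in\al}z_1^{-m-1}z_2^{m-j}\binom{m+\N}{j}a'\,.
\end{equation*}
The coefficient of $z_1^{-m-1}z_2^{-k-1}$ in \eqref{gen} is therefore \eqref{bor} for $Y^\tau$, with $a'$ in place of $a$. As $a$ runs over $U$, so does $a'$. The last claim follows from Theorem~\ref{tbor}.
\end{proof}

The cases $n=0$ of \eqref{bor} and \eqref{gen} are the \emph{commutator formulas} of \cite{B}. The first of them reads
\begin{equation*}
[a_m,b_k]=\sum_{j=0}^\infty\Bigl(\Bigl(\binom{m+\N}{j}a\Bigr)_{(j)}b\Bigr)_{m+k-j}\,.
\end{equation*}

\subsection{Recovering the $n$-th products}

In the proof of Theorem~\ref{tbor}, the axiom \eqref{npi} entered only in the last sentence. This lets us reverse the argument. We use the standard recursion for the Borcherds identity (see \cite{MN}) and a descending induction as in \cite[Proposition 5.5]{B}.

\begin{proposition}\label{pconv}
Suppose that \eqref{gen} holds for one integer\/ $n=n_0$ and all\/ $a\in U$. Then for every\/ $a\in U$, the fields\/ $Y(a)$ and\/ $Y(b)$ are local, and\/ $Y(a_{(n)}b)=Y(a)_{(n)}Y(b)$ for all\/ $n\ge n_0$.
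\end{proposition}
\begin{proof}
By Pascal's rule, each of the three sums in \eqref{bor} satisfies
\begin{equation*}
S(m,k,n+1)=S(m+1,k,n)-S(m,k+1,n)\,.
\end{equation*}
So Proposition~\ref{pgen} gives \eqref{bor} for every $Y^\tau$, as well as \eqref{gen}, for all $n\ge n_0$. For large $n$, the right-hand side of \eqref{gen} vanishes, which proves locality.

Now \eqref{left} and \eqref{right} apply to $Y^\tau$. Let $E^n(a)=Y(a)_{(n)}Y(b)-Y(a_{(n)}b)$. Comparing these two formulas with \eqref{bor}, we get
\begin{equation*}
\sum_{j=0}^\infty E^{n+j}\Bigl(\binom{m+\N}{j}a\Bigr)_{m+k-j}(\tau)=0\,,\qquad a\in U\,,\;\;n\ge n_0\,.
\end{equation*}
The map $E^n$ vanishes on $U$ for large $n$. If $n\ge n_0$ and $E^{n+j}$ vanishes on $U$ for all $j\ge1$, then $E^n(a)_{m+k}(\tau)=0$ for all $k,\tau\in\CC$, and so $E^n(a)=0$. Descending induction on $n$ completes the proof.
\end{proof}

For $n_0=0$, we obtain \cite[Proposition 5.7]{B} without the use of normally ordered products or propagators. Letting $n_0$ vary, we obtain \cite[Proposition 5.5]{B}: if $\ph$ is locally finite, then locality and \eqref{npi} in Definition~\ref{dmod} can be replaced by \eqref{gen}.

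\end{document}
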